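\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\red}{1_{\mathrm{red}}}
\newcommand{\blue}{1_{\mathrm{blue}}}

\title{Ramsey numbers of tripartite hypergraphs with small codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bipartite graph with $n$ vertices and maximum degree $\Delta$ has Ramsey number at most $2^{O(\Delta)}n$, and this is sharp. For tripartite $3$-uniform hypergraphs, the best exponent is only known to lie between $\Omega(\Delta)$ and $O(\Delta^2)$, the upper bound coming from work of Conlon, Fox and Sudakov in 2009.

We show that the lower bound is essentially the truth when the codegrees are small. If no pair of vertices lies in more than $\kappa$ edges, then the Ramsey number is at most $2^{c\Delta(\kappa\log\Delta)^{13}}n$. For bounded $\kappa$, this determines the exponent up to a polylogarithmic factor.
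\end{abstract}

\section{Introduction}

For $k$-uniform hypergraphs $H$ and $F$, the \emph{Ramsey number} $r(H,F)$ is the least $N$ for which every red-blue coloring of the $k$-subsets of an $N$-set has a red copy of $H$ or a blue copy of $F$. We write $r(H)$ for $r(H,H)$.

Burr and Erd\H{o}s \cite{BE} conjectured, and Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST} proved, that a graph with $n$ vertices and maximum degree $\Delta$ has Ramsey number at most $c(\Delta)n$. The growth of $c(\Delta)$ is now understood. Graham, R\"odl and Ruci\'nski \cite{GRR00,GRR01} showed that it is at least exponential, even for bipartite graphs. An exponential upper bound was proved for bipartite graphs by Conlon \cite{C} and by Fox and Sudakov \cite{FS}, and very recently for all graphs by Dragani\'c and Sudakov \cite{DS}.

Ramsey numbers of $3$-uniform hypergraphs ($3$-graphs, for short) of bounded degree are also linear \cite{CFKO,NORS,CFS09}. In general, the best known constant is doubly exponential in $\Delta$ \cite{DS}. The counterpart of a bipartite graph is a \emph{tripartite} $3$-graph, whose vertex set has three parts such that each edge has one vertex in each part. For these, the dependent random choice argument of Conlon, Fox and Sudakov \cite{CFS09} gives
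\begin{equation}\label{old}
r(H)\le 2^{O(\Delta^2)}n.
\end{equation}
For a lower bound, let $H$ consist of the (row, column, symbol) triples of a Latin square of order $\Delta$. It has $3\Delta$ vertices, $\Delta^2$ edges and maximum degree $\Delta$, and a random coloring shows that $r(H)\ge 2^{\Delta/3-1}$. It is natural to ask whether the correct exponent is linear in $\Delta$, as it is for graphs. A similar gap between a linear and a quadratic exponent occurs for Tur\'an numbers, in the work of Fox, Sankar, Simkin, Tidor and Zhou \cite{FSSTZ}.

The \emph{codegree} of a pair of vertices is the number of edges containing it. We know of no published improvement to (\ref{old}) even for hypergraphs of bounded codegree, a class which includes all tripartite triangulations of surfaces and all unions of a bounded number of Latin squares. For this class we answer the question up to a polylogarithmic factor.

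\begin{theorem}\label{main}
There is a constant $c$ such that every tripartite $3$-graph $H$ with $n$ vertices, maximum degree at most $\Delta$, where $\Delta\ge2$, and maximum codegree at most $\kappa$, where $\kappa\ge1$, satisfies
\[ r(H)\le 2^{c\Delta(\kappa\log\Delta)^{13}}n. \]
\end{theorem}

Thus the exponent is $\Delta^{1+o(1)}$ whenever $\kappa=\Delta^{o(1)}$, and Latin squares show that this cannot be improved. The question remains open for unrestricted codegrees.

Theorem \ref{main} is a special case of an asymmetric statement. Two vertices are \emph{neighbors} if some edge contains both, and the \emph{width} of a $3$-graph is the largest number of neighbors of a vertex. The width is at most twice the maximum degree.

\begin{theorem}\label{general}
There is a constant $c$ such that the following holds for all integers $D\ge2$ and $\kappa\ge1$. Let $H$ and $F$ be tripartite $3$-graphs with at most $n$ vertices and width at most $D$. Suppose that every pair of vertices of $H$ which meets the third part has codegree at most $\kappa$. Then
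\[ r(H,F)\le 2^{cD(\kappa\log D)^{13}}n. \]
\end{theorem}

Nothing is assumed about the codegrees of $F$, which may even be complete tripartite.

The proof follows the plan of Graham, R\"odl and Ruci\'nski \cite{GRR00}: if an attempt to embed in red fails, then some large structure is almost entirely blue. When edges of $H$ share pairs, the structure we obtain is not a product of vertex sets but the set of triangles of a sparse weighted graph. Conlon, Fox and Sudakov \cite{CFS12} used a dichotomy of this kind for a fixed forbidden hypergraph. Our main task is to embed $F$ in these triangles at a cost which depends only polylogarithmically on their density. For this we use the notion of spreadness due to Kelley and Meka \cite{KM}, in the form developed for graphs in \cite{KLM,AFKLM}.

Section \ref{sec:red} contains the red embedding, and Section \ref{sec:spread} collects what we need about spread functions. Section \ref{sec:blue} is the main part of the argument. In Section \ref{sec:embed} we complete the proof of Theorem \ref{general}, and we close with some open problems. Logarithms are natural, and expectations are uniform over the sets in question. We have not tried to optimize the exponent $13$.

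\section{A red copy or a blue triad}\label{sec:red}

By increasing $D$ and adjusting $c$, we may assume throughout that $D$ exceeds a large absolute constant. We may also assume that $\kappa\le D$. Put
\[ \omega=\frac1{32D^4},\qquad \ell=\big\lceil(2\kappa+1)\log(1/\omega)\big\rceil. \]
Then $\log D\le\ell=O(\kappa\log D)$. In particular, $\ell$ is large as well.

A \emph{box} is a product $X\times Y\times Z$ of three disjoint nonempty vertex sets. The \emph{volume} of a sub-box is the fraction of the triples that it contains. The \emph{area} of a sub-rectangle of a product of two sets is defined likewise. For $K>0$, let $\chi_K$ be the function equal to $1$ on blue triples and to $-K$ on red triples.

A \emph{triad} on a box consists of functions $f:X\times Z\to[0,1]$, $g:Y\times Z\to[0,1]$ and $h:X\times Y\to[0,1]$. Its \emph{$K$-score} is
\[ \E_{x,y,z}\,f(x,z)g(y,z)h(x,y)\chi_K(x,y,z). \]
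The score is at most $1$. If it is positive, then red triples carry less than a $1/K$ fraction of the weight $fgh$.

We try to embed $H$ by placing two of its parts at random. A candidate for a vertex of the third part is not discarded when it forms a blue triple. Its weight is instead multiplied by $\omega$. This allows us to regard any one edge as the last to be added.

\begin{lemma}\label{lem:red}
Let $H$ be as in Theorem \ref{general} and let $|X|=|Y|=|Z|=N\ge e^{2D\ell}n$. If there is no red copy of $H$, then there is $Z_0\subset Z$ with $|Z_0|\ge e^{-2D\ell}N$ and a triad on $X\times Y\times Z_0$ whose $4D^2$-score is at least $e^{-\ell}$.
\end{lemma}

\begin{proof}
Let $K=4D^2$ and $\rho=1/(4K)$, so that $\omega/\rho=1/(2D^2)$. Let $W$ be $1$ on red triples and $\omega$ on blue triples. Denote the parts of $H$ by $V_1,V_2,V_3$. A vertex of $V_3$ lies in at most $D\kappa\le D^2$ edges.

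Let $\phi$ map $V_1$ to $X$ and $V_2$ to $Y$, with all images uniform and independent. For $w\in V_3$ and $z\in Z$, set
\[ \mu_w(z)=\prod_{uvw\in E(H)}W(\phi(u),\phi(v),z). \]
For an edge $e=uvw$, let $\mu_e$ be the same product with the factor for $e$ omitted. Call $e$ \emph{bad} if the vertices $z$ for which $(\phi(u),\phi(v),z)$ is red carry less than a $\rho$ fraction of the total weight of $\mu_e$.

Suppose first that each edge is bad with probability at most $4\omega$. Consider the events that an edge is bad and the events that two vertices have the same image. Each depends on at most $D$ images. Each image affects at most $D^3$ events of the first kind and at most $n$ of the second. So the events sharing a variable with any given event have total probability at most $D(4\omega D^3+n/N)\le1/4$. By the local lemma \cite{EL}, there is an injective $\phi$ with no bad edge.

Fix such a $\phi$ and a vertex $w\in V_3$. For each edge $e=uvw$, the vertices $z$ with $(\phi(u),\phi(v),z)$ blue have $\mu_w$-weight at most
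\[ \omega\sum_z\mu_e(z)\le\frac\omega\rho\sum_z\mu_w(z)=\frac1{2D^2}\sum_z\mu_w(z). \]
Hence at least half of the weight of $\mu_w$ lies on vertices which make all the edges at $w$ red. As $\omega^{D\kappa}\le\mu_w\le1$, there are at least $\omega^{D\kappa}N/2\ge n$ such vertices. We can therefore extend $\phi$ to a red copy of $H$, a contradiction.

So some edge $e=uvw$ is bad with probability more than $4\omega$. Fix all images other than $x=\phi(u)$ and $y=\phi(v)$ so that the set $\Gamma$ of pairs $(x,y)$ which make $e$ bad has density at least $4\omega$. Group the other edges at $w$ according to whether they contain $u$, $v$ or neither. This gives
\[ \mu_e(z)=f(x,z)g(y,z)\mu_0(z),\qquad \omega^\kappa\le f,g\le1,\quad \omega^{D\kappa}\le\mu_0\le1. \]
For $(x,y)\in\Gamma$ we have
\[ \sum_z\mu_e(z)\chi_K(x,y,z)\ge(1-\rho-K\rho)\sum_z\mu_e(z)\ge\tfrac12\omega^{2\kappa}\sum_z\mu_0(z). \]
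Thus the $\mu_0$-weighted mean of $t(z)=\E_{x,y}\,fg1_\Gamma\chi_K$ is at least $2\omega^{2\kappa+1}\ge2e^{-\ell}$. Since $t\le1$, the set $Z_0=\{z:t(z)\ge e^{-\ell}\}$ carries at least an $e^{-\ell}$ fraction of the weight of $\mu_0$. It follows that $|Z_0|\ge e^{-\ell}\omega^{D\kappa}N\ge e^{-2D\ell}N$, and $(f,g,1_\Gamma)$ is the required triad.
\end{proof}

\section{Spread functions}\label{sec:spread}

Let $M\ge1$ and $0<\lambda<1$. A function $P:X\times Z\to[0,\infty)$ is \emph{$(M,\lambda)$-spread} if its mean on every sub-rectangle of area $v$ is at most $Mv^{-\lambda}$. This property is preserved if $M$ or $\lambda$ is increased. We use three simple facts.

\begin{itemize}
\item[(F1)] The restriction of an $(M,\lambda)$-spread function to a sub-rectangle of area $v$ is $(Mv^{-\lambda},\lambda)$-spread.

\item[(F2)] If $P$ is $(1,\lambda)$-spread and has mean $1$, then every row and every column has mean at least $1-\lambda$. Indeed, deleting a row of mean $d$ shows that $1-d/|X|\le(1-1/|X|)^{1-\lambda}\le1-(1-\lambda)/|X|$.

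\item[(F3)] Let $f:X\times Z\to[0,1]$ have mean $m>0$, and take a sub-rectangle maximizing $\alpha v^\lambda$, where $v$ is its area and $\alpha$ is the mean of $f$ on it. Then $\alpha\ge m$, $v\ge m^{1/\lambda}$, and $f/\alpha$ is $(1,\lambda)$-spread on this rectangle.
\end{itemize}

For $P$ on $X\times Z$ and $Q$ on $Y\times Z$, write $(P\circ Q)(x,y)=\E_zP(x,z)Q(y,z)$. The next lemma is a variant of the theorem of Kelley, Lovett and Meka \cite{KLM} that a product of spread matrices is nearly constant. The use of the positivity of odd moments goes back to \cite{KM}. We include a proof because we need the error to be linear in $\lambda$.

\begin{lemma}\label{lem:moments}
There is an absolute constant $C_1\ge1$ with the following property. Let $P$ on $X\times Z$ and $Q$ on $Y\times Z$ be $(M,\lambda)$-spread and bounded by $e^L$, where $L\ge0$. Let $j\le1/(24\lambda)$ be a positive integer.
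\begin{itemize}
\item[(i)] We have $\E(P\circ Q)^j\le2\big(M^2e^{\lambda(L+2)}\big)^j$.
\item[(ii)] Suppose also that $\lambda(L+2)\le\delta\le1$, that $M\le e^\delta$, and that all rows $P(x,\cdot)$ and $Q(y,\cdot)$ have mean at least $1-\delta$. Then $\|P\circ Q-1\|_j\le C_1(\delta+\lambda j)$.
\end{itemize}
\end{lemma}

\begin{proof}
For any real functions $A$ on $X\times Z$ and $B$ on $Y\times Z$ and any positive integer $i$,
\[ \E(A\circ B)^i=\E_{z_1,\dots,z_i}\Big(\E_x\prod_sA(x,z_s)\Big)\Big(\E_y\prod_sB(y,z_s)\Big). \]
Therefore
\begin{equation}\label{cs}
\E(A\circ A)^i\ge0\qquad\text{and}\qquad\big(\E(A\circ B)^i\big)^2\le\E(A\circ A)^i\cdot\E(B\circ B)^i.
\end{equation}

Let $d(x)=\E_zP(x,z)$ and $t\ge0$. By spreadness, $d(x)>Me^{\lambda t}$ for at most an $e^{-t}$ fraction of the $x$. Fix $x'$ with $d(x')\le Me^{\lambda t}$, and let $U\subset X$ have density $v$. Write $e^{-L}P(x',\cdot)$ as an average of the indicators of its level sets. Spreadness and the concavity of $s\mapsto s^{1-\lambda}$ then give
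\[ \E_x1_U(x)(P\circ P)(x,x')\le e^LMv^{1-\lambda}\big(e^{-L}d(x')\big)^{1-\lambda}\le M^2e^{\lambda(L+t)}v^{1-\lambda}. \]
So $(P\circ P)(x,x')>M^2e^{\lambda(L+2t)}$ for at most an $e^{-t}$ fraction of the $x$. Altogether, this inequality holds for at most a $2e^{-t}$ fraction of the pairs $(x,x')$. Hence $P\circ P$ is stochastically dominated by
\[ G=M^2e^{\lambda(L+2)}e^{2\lambda\xi}, \]
where $\xi$ is an exponential random variable of mean $1$. The same holds for $Q\circ Q$. It also holds for $d(x)d'(y)$, where $d'(y)=\E_zQ(y,z)$. Since $\E e^{2\lambda j\xi}=1/(1-2\lambda j)\le2$, part (i) follows from (\ref{cs}).

Under the hypotheses of (ii) we have $1\le G\le e^{3\delta+2\lambda\xi}$. For positive integers $i\le1/(8\lambda)$, the inequality $e^s-1\le se^s$ and the Cauchy--Schwarz inequality give
\[ \|G-1\|_i\le\|3\delta+2\lambda\xi\|_{2i}\,\|e^{3\delta+2\lambda\xi}\|_{2i}=O(\delta+\lambda i). \]
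Let $A=P-d$ and $B=Q-d'$. Then $A\circ A=P\circ P-d(x)d(x')\le P\circ P-1+2\delta$. So the positive part of $A\circ A$ has $i$-norm $O(\delta+\lambda i)$. When $i$ is odd, the first inequality in (\ref{cs}) shows that the negative part has no larger $i$-norm. Thus $\|A\circ A\|_i=O(\delta+\lambda i)$ for odd $i\le1/(8\lambda)$, and similarly for $B\circ B$.

Take $j'\in\{j,j+1\}$ even and $i=j'+1\le3j$. By (\ref{cs}) and the monotonicity of norms,
\[ \|A\circ B\|_j\le\|A\circ B\|_{j'}\le\big(\|A\circ A\|_i\|B\circ B\|_i\big)^{1/2}=O(\delta+\lambda j). \]
Finally, $P\circ Q-1=A\circ B+(dd'-1)$ and $\|dd'-1\|_j\le\|G-1\|_j+2\delta$. This proves (ii).
\end{proof}

\section{Common links in a blue triad}\label{sec:blue}

We first explain where the square in (\ref{old}) comes from. For $T=(z_1,\dots,z_D)\in Z^D$, the \emph{common link} $G_T$ is the bipartite graph of pairs $(x,y)$ such that $(x,y,z_i)$ is blue for all $i$. Dependent random choice embeds two parts of $F$ in $G_T$, for a random $T$. In a random coloring $G_T$ has density about $2^{-D}$, and embedding a graph of degree $D$ in it then requires $2^{\Omega(D^2)}$ vertices.

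We will show that, given a blue triad, $G_T$ often has density $e^{-O(\ell)}$ on a large rectangle. This is related to Nikiforov's theorem \cite{N} on blow-ups in graphs with many triangles. Here, however, the density of triangles is smaller than $1/D$, and we must also avoid the red triangles. The proof has two stages. The first makes the triad spread to within a constant factor. The second obtains an accuracy of order $1/D$, and the first stage guarantees that this increases the proportion of red by only a constant factor.

The first stage uses a nested decomposition in the manner of Abboud, Fischer, Kelley, Lovett and Meka \cite{AFKLM}.

\begin{lemma}\label{lem:coarse}
Let $K\ge2$ and $0<\lambda\le\ell^{-2}$, and suppose that a box carries a triad of $K$-score at least $e^{-\ell}$. Then there is a sub-box $X\times Y\times Z$ of volume at least $\exp(-\ell^7/\lambda)$ with the following property. There are $(2,\lambda)$-spread functions $P$ on $X\times Z$ and $Q$ on $Y\times Z$, bounded by $e^{2\ell}$, and a set $\Gamma\subset X\times Y$ of density at least $e^{-2\ell}$ such that
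\[ \E_z\,PQ\chi_{K/4}\ge1/4\qquad\text{for all }(x,y)\in\Gamma. \]
\end{lemma}

\begin{proof}
Let $\lambda_1=\lambda/\ell^4$ and $\lambda_0=\lambda/(4\ell^5)$. Among all sub-boxes and all triads on them, choose one maximizing $Sv^{\lambda_0}$, where $S$ is the $K$-score and $v$ is the volume. Its score $S_0$ is at least $e^{-\ell}$, and its volume is at least $\exp(-4\ell^6/\lambda)$. Call the box $X\times Y\times Z$ and the triad $(f,g,h)$, and measure volumes relative to this box from now on. The \emph{contribution} of a triad on a sub-box is its score times the volume of the sub-box. By maximality,
\begin{equation}\label{top}
\text{every triad on a sub-box of volume $v$ has contribution at most }S_0v^{1-\lambda_0}.
\end{equation}

While the mean of $g$ exceeds $e^{-2\ell}$, apply (F3) with $\lambda_1$, record the restriction $g_i$ of $g$ to the resulting rectangle $Y_i\times Z_i$, and replace $g$ by zero on that rectangle. If a step lowers the mean of $g$ from $m$ to $m'$, then its rectangle has area at most $(m-m')/m$. This is at most $1$, and it is at most $\log(m/m')$ if $m'>0$. So the areas sum to at most $2\ell+1\le3\ell$. For each $i$, decompose the restriction of $f$ to $X\times Z_i$ in the same way, using $\lambda$ in place of $\lambda_1$. This gives functions $f_{ij}$ on rectangles $X_{ij}\times Z_{ij}$.

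Call the sub-boxes $X_{ij}\times Y_i\times Z_{ij}$ \emph{cells}, and give each the triad $(f_{ij},g_i,h)$. The cells have total volume at most $9\ell^2$. Each has volume at least $\exp(-2\ell/\lambda_1-2\ell/\lambda)\ge e^{-1/\lambda_0}$. The parts of $f$ and $g$ left over by the decompositions account for at most $(3\ell+1)e^{-2\ell}\le S_0/4$ of the score. Therefore the cells contribute at least $3S_0/4$ in total.

Consider one cell, of volume $v$. Let $P$ be $f_{ij}$ divided by its mean, and let $Q$ be $g_i$ divided by its mean on $Y_i\times Z_i$. Both are bounded by $e^{2\ell}$. The function $P$ is $(1,\lambda)$-spread, and its rows have mean at least $1-\lambda$. Put $\varepsilon=3/\ell^3$. Since $|Z_{ij}|\ge e^{-2\ell/\lambda}|Z_i|$, facts (F1) and (F2) show that the restriction of $Q$ to $Y_i\times Z_{ij}$ is $(1+\varepsilon,\lambda_1)$-spread and has mean at least $1-\lambda_1\ge1-\varepsilon$.

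Let $\delta=1/(8eC_1)$. Call $y\in Y_i$ \emph{weak} if its row in this restriction has mean less than $1-\delta$. If $\pi$ is the fraction of weak rows, then
\[ 1-\varepsilon\le\pi(1-\delta)+(1+\varepsilon)(1-\pi)^{1-\lambda_1}\le1-\pi\delta+3\varepsilon. \]
Hence $\pi=O(\ell^{-3})$. By (\ref{top}), the part of the cell in which $y$ is weak contributes at most
\[ S_0(v\pi)^{1-\lambda_0}\le eS_0v\pi^{5/6}=O(\ell^{-5/2})S_0v. \]
The sum of this over all cells is at most $S_0/4$. So there is a cell which, after its weak rows are deleted, has score at least $S_0/(18\ell^2)\ge2e^{-2\ell}$. This is our sub-box. Its volume in the original box is at least $\frac12\exp(-4\ell^6/\lambda-4\ell^5/\lambda)\ge\exp(-\ell^7/\lambda)$.

On this sub-box $P$ and $Q$ are $(e^\delta,\lambda)$-spread, hence $(2,\lambda)$-spread, and all their rows have mean at least $1-\delta$. Lemma \ref{lem:moments}(ii) gives $\|P\circ Q-1\|_{2\ell}\le2C_1\delta=1/(4e)$. So $P\circ Q<1/2$ for at most an $e^{-2\ell}$ fraction of the pairs $(x,y)$. On the other hand, the bound on the score shows that $\E_zPQ\chi_K>0$ for at least a $2e^{-2\ell}$ fraction of the pairs.

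Let $\Gamma$ be the set of pairs with $P\circ Q\ge1/2$ and $\E_zPQ\chi_K>0$. For such a pair, $\E_zPQ\red<(P\circ Q)/(K+1)$. Therefore
\[ \E_zPQ\chi_{K/4}\ge\Big(1-\frac{1+K/4}{K+1}\Big)(P\circ Q)\ge\frac14. \qedhere \]
\end{proof}

In the second stage we maximize the score once more, and then weight each pair by its share of the score.

\begin{lemma}\label{lem:fine}
Suppose that a box carries a triad of $4D^2$-score at least $e^{-\ell}$. Then there is a sub-box $X\times Y\times Z$ of volume at least $\exp(-2D\ell^{13})$ and there are functions $P^*:X\times Z\to[0,e^{7\ell}]$ and $Q^*:Y\times Z\to[0,e^{7\ell}]$ such that
\begin{itemize}
\item[(a)] $\E(P^*\circ Q^*)^D\le3$, and
\item[(b)] $\E_zP^*Q^*\blue\ge1-\frac1{2D}$ for at least an $e^{-3\ell}$ fraction of the pairs $(x,y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda=1/(D\ell^2)$, $\lambda'=1/(D\ell^4)$ and $\lambda''=1/(D\ell^6)$, and write $\chi=\chi_{D^2}$. Apply Lemma \ref{lem:coarse} with $\lambda''$ to obtain $P$, $Q$ and $\Gamma$. Then apply (F3) to $1_\Gamma$ with $\lambda'$, and restrict the first two sides of the box to the resulting rectangle, which has area at least $e^{-2\ell/\lambda'}$. Let $R$ be $1_\Gamma$ divided by its mean there. On the new box $P$, $Q$ and $R$ are bounded by $e^{2\ell}$ and, by (F1), they are $(3,\lambda')$-spread. Moreover, $\E PQR\chi\ge1/4$.

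Now choose a sub-box and functions $0\le P'\le P$ and $0\le Q'\le Q$ on it so as to maximize $Sv^\lambda$, where $v$ is the volume and $S=\E P'Q'R\chi$ is computed on the sub-box. We have $1/4\le Sv^\lambda\le S\le e^{6\ell}$, so $v\ge e^{-7\ell/\lambda}$. Call this sub-box $X\times Y\times Z$. All further expectations are over it. Its volume in the original box is at least $\exp(-D\ell^{13}-2D\ell^5-7D\ell^3)\ge\exp(-2D\ell^{13})$. By (F1), the functions $P$, $Q$ and $R$ are $(4,\lambda')$-spread on it.

Define
\[ P^*(x,z)=\frac{P'(x,z)}S\,\E_yQ'R\chi,\qquad Q^*(y,z)=\frac{Q'(y,z)}S\,\E_xP'R\chi. \]
These functions have mean $1$ and are at most $4e^{6\ell}\le e^{7\ell}$. They are nonnegative: if $P^*(x,z)<0$, for instance, then changing $P'(x,z)$ to zero would increase $S$. The mean of $P^*$ on $U\times W$ is $1/S$ times the mean of $P'Q'R\chi$ on $U\times Y\times W$. So $P^*$ is $(1,\lambda)$-spread by maximality, and likewise so is $Q^*$.

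Lemma \ref{lem:moments}(i) with $j=D$ gives $\E(P^*\circ Q^*)^D\le2e^{8/\ell}\le3$, which is (a). By (F2), we may also apply Lemma \ref{lem:moments}(ii) with $\delta=8\ell\lambda$ and $j=3\ell$. This gives $\|P^*\circ Q^*-1\|_{3\ell}\le11C_1/(D\ell)\le1/(4eD)$. Hence
\begin{equation}\label{nearone}
P^*\circ Q^*\ge1-\frac1{4D}\quad\text{for all but an $e^{-3\ell}$ fraction of the pairs }(x,y).
\end{equation}

It remains to control the red triples. Call a pair $(x,y)$ \emph{heavy} if $\E_zPQ>50$. Similarly, call $(x,z)$ heavy if $\E_yQR>50$, and call $(y,z)$ heavy if $\E_xPR>50$. By Lemma \ref{lem:moments}(i) with $j=20\ell$, the heavy pairs of each kind have density at most $2(17/50)^{20\ell}\le2e^{-20\ell}$. In particular,
\[ \tfrac14\le S\le\E PQR\le50\,\E R+2e^{-14\ell}. \]
Since $\E R\le4$, we deduce that $\E PQR\le201$ and $\E R\ge1/400$. As $S>0$, it follows that $\E P'Q'R\red\le201/D^2$. Away from heavy pairs we have $P^*\le200P'$ and $Q^*\le200Q'$. Therefore
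\[ \E P^*Q^*R\red\le200^2\cdot\frac{201}{D^2}+4e^{-20\ell}e^{16\ell}=O(D^{-2}). \]
Let $\Gamma'$ be the set of pairs $(x,y)$ with $\E_zP^*Q^*\red\le1/(4D)$. By Markov's inequality,
\[ \E R1_{\Gamma'}\ge1/400-O(1/D)\ge1/800. \]
So $\Gamma'$ has density at least $e^{-2\ell}/800\ge2e^{-3\ell}$. Together with (\ref{nearone}), this proves (b).
\end{proof}

We can now find the dense rectangles in the common links.

\begin{lemma}\label{lem:links}
Suppose that $X\times Y\times Z$ carries a triad of $4D^2$-score at least $e^{-\ell}$, and let $\theta_0=3D\ell^{13}$. Then, for at least an $e^{-\theta_0D}$ fraction of the sequences $T\in Z^D$, there are $U\subset X$ and $V\subset Y$ with $|U|\ge e^{-\theta_0}|X|$ and $|V|\ge e^{-\theta_0}|Y|$ between which $G_T$ has density at least $p=e^{-4\ell}$.
\end{lemma}

\begin{proof}
We work in the sub-box given by Lemma \ref{lem:fine}. For a uniformly random sequence $T=(z_1,\dots,z_D)$ from its third side, let
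\[ u(x)=\prod_iP^*(x,z_i),\qquad v(y)=\prod_iQ^*(y,z_i),\qquad\Phi(T)=\E_{x,y}\,u(x)v(y)\big(1_{G_T}(x,y)-p\big). \]
By (a) and (b),
\[ \E_T\Phi(T)=\E_{x,y}\big(\E_zP^*Q^*\blue\big)^D-p\,\E(P^*\circ Q^*)^D\ge\tfrac12e^{-3\ell}-3p\ge2p. \]
As $\Phi\le e^{14\ell D}$, we have $\Phi(T)\ge p$ with probability at least $pe^{-14\ell D}\ge e^{-18\ell D}$.

Fix such a $T$, and write $e^{-7\ell D}u$ and $e^{-7\ell D}v$ as averages of the indicators of their level sets. We obtain sets $U$ and $V$ with
\[ \E_{x,y}1_{U\times V}(1_{G_T}-p)\ge pe^{-14\ell D}\ge e^{-18\ell D}. \]
Thus $U\times V$ has area at least $e^{-18\ell D}$, and $G_T$ has density at least $p$ on it. Each side of the sub-box is at least an $\exp(-2D\ell^{13})$ fraction of the corresponding side of the original box, so the lemma follows.
\end{proof}

\section{The blue embedding}\label{sec:embed}

The last lemma is a standard application of dependent random choice, along the lines of \cite{C,FS,CFS09}.

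\begin{lemma}\label{lem:embed}
Let $0<p\le1$, $\theta\ge D(1+\log(1/p))$ and $|X|=|Y|=|Z|=N\ge e^{12\theta}n$. Suppose that, for at least an $e^{-\theta D}$ fraction of the sequences $T\in Z^D$, the graph $G_T$ has density at least $p$ between some $U\subset X$ and $V\subset Y$ of size at least $e^{-\theta}N$. Then there is a blue copy of every tripartite $3$-graph $F$ with at most $n$ vertices and width at most $D$.
\end{lemma}

\begin{proof}
Let $\beta=e^{-6\theta}$, $\zeta=e^{-7\theta}$ and $\tau=e^{-12\theta}$.

We first choose $T$. A \emph{shape} is a bipartite graph on labelled parts of sizes $i$ and $j$, where $i+j\le D$. There are at most $e^{D^2}\le e^{\theta D}$ shapes. A \emph{placement} of a shape maps its first part to $X$ and its second part to $Y$. A placement is \emph{poor} if fewer than $\tau N$ vertices of $Z$ form blue triples with the images of all the edges. It is \emph{forbidden} if it is poor and maps every edge into $G_T$. For uniformly random $T$, a poor placement is forbidden with probability at most $\tau^D$. So the fraction of forbidden placements, summed over all shapes, has expectation at most $e^{-11\theta D}$. Hence we may fix $T$, $U$ and $V$ as in the hypothesis so that this sum is at most $e^{-10\theta D}<\zeta^D$.

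Next, choose $2D$ vertices of $V$ uniformly and independently, and let $U'$ be their common $G_T$-neighborhood in $U$. By convexity, $\E|U'|\ge p^{2D}|U|\ge e^{-3\theta}N$. So $|U'|\ge e^{-3\theta}N/2\ge\beta N$ with probability at least $e^{-3\theta}/2$. For $1\le i\le D$, call a tuple in $X^i$ \emph{forbidden} if its entries lie in $U'$ and have fewer than $\beta N$ common $G_T$-neighbors in $V$. A given tuple is forbidden with probability at most $(\beta e^\theta)^{2D}=e^{-10\theta D}$. We may therefore fix $U'$ with $|U'|\ge\beta N$ so that, for each $i$, the fraction of forbidden tuples in $X^i$ is at most $2De^{3\theta}e^{-10\theta D}<\zeta^D$.

Let $V_1,V_2,V_3$ be the parts of $F$. We may assume that $F$ has no isolated vertices, since these can be added at the end. Each vertex of $V_2\cup V_3$ imposes one condition. For $v\in V_2$, the images of its neighbors in $V_1$ must not form a forbidden tuple. For $w\in V_3$, the pairs which form an edge with $w$ make up a shape, and its placement must not be forbidden. Each condition involves at most $D$ vertices, and each vertex is involved in at most $D$ conditions.

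We embed the vertices of $V_1$ into $U'$ one at a time, and then those of $V_2$ into $V$. We maintain the following invariant: if a condition involves $i$ unembedded vertices, then less than a $\zeta^i$ fraction of the ways of mapping them to $X$ or $Y$, as appropriate, violate it. This holds at the start, and for $i=0$ it says that the condition is satisfied. At each step, a condition rules out fewer than $\zeta N$ images, so at most $D\zeta N+n<\beta N$ images are ruled out or already used. A vertex of $V_1$ has $|U'|\ge\beta N$ candidates. For a vertex of $V_2$, the candidates are the common $G_T$-neighbors in $V$ of the images of its neighbors in $V_1$. There are at least $\beta N$ of them, because its condition is satisfied. So the process can be completed.

Every pair of neighbors in $V_1\times V_2$ is now mapped into $G_T$. For each $w\in V_3$ the placement of its shape is not forbidden, and hence it is not poor. Thus there are at least $\tau N\ge n$ images for $w$ which make all its edges blue, and we may choose distinct ones.
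\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\theta=4D\ell^{13}$ and $N=\lceil e^{12\theta}n\rceil$. Consider a coloring of the triples of a $3N$-set with no red copy of $H$, and split the vertices into sets $X$, $Y$ and $Z$ of size $N$. Lemma \ref{lem:red} gives a triad of $4D^2$-score at least $e^{-\ell}$ on $X\times Y\times Z_0$, where $|Z_0|\ge e^{-2D\ell}N$. Since $\theta\ge\theta_0+2D\ell$, Lemma \ref{lem:links} shows that the hypothesis of Lemma \ref{lem:embed} holds with $p=e^{-4\ell}$. So there is a blue copy of $F$. As $\ell=O(\kappa\log D)$, the theorem follows.
\end{proof}

Taking $F=H$ and $D=2\Delta$ gives Theorem \ref{main}.

\section{Concluding remarks}

It remains open whether $r(H)\le2^{O(\Delta)}n$ for every tripartite $3$-graph with $n$ vertices and maximum degree $\Delta$. Our bound falls short of this in two ways: it has a polylogarithmic factor in the exponent, and it deteriorates as the codegree grows.

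Large codegrees do not by themselves prevent an improvement to (\ref{old}). If blue is the majority color in $X\times Y\times Z$, then $G_T$ has expected density at least $2^{-D}$. Lemma \ref{lem:embed} with $p=2^{-D-1}$ then recovers the bound $r(H)\le2^{O(D^2)}n$ for hypergraphs of width $D$. Suppose that the nonzero codegrees of $H$ are all within a constant factor of $\kappa$, so that $D=O(\Delta/\kappa)$. Using Theorem \ref{general} when $\kappa\le\Delta^{1/14}$ and the bound just mentioned otherwise, we get
\[ r(H)\le2^{\Delta^{13/7+o(1)}}n. \]
The case we cannot handle is that in which $H$ has both very large and very small codegrees. It would be interesting to obtain an exponent $\Delta^{2-\epsilon}$, for a fixed $\epsilon>0$, in that case too.

In higher uniformity, the analogue of a triad is built from hypergraphs, and we have no substitute for Lemma \ref{lem:moments}. Finally, Lemma \ref{lem:red} depends on there being only two colors. We do not know whether Theorem \ref{main} holds for three colors, or whether every $3$-graph of positive density on $2^{\Delta^{1+o(1)}}n$ vertices contains every tripartite $3$-graph with $n$ vertices, maximum degree $\Delta$ and bounded codegree.

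\end{document}
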